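\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\cp}{\capp_p}
\newcommand{\Cp}{C_p}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Nploc}{N^{1,p}_{\rm loc}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbf{R}}
\newcommand{\setm}{\setminus}
\newcommand{\bdy}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\clB}{\overline{B}}
\newcommand{\clD}{\overline{D}}
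\newcommand{\uP}{\overline{P}}
\newcommand{\lP}{\underline{P}}

\begin{document}

\title{A direct construction of $p$-harmonic Green functions\\
in bounded and unbounded domains in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract}.
Bj\"orn and Bj\"orn proved, under local doubling and Poincar\'e assumptions,
that a domain $\Om$ in a proper connected metric space $X$ carries a
$p$-harmonic Green function exactly when $X$ is $p$-hyperbolic or
$\Cp(X\setm\Om)>0$. We give a short proof of their theorem. One limiting
argument covers bounded and unbounded domains, as well as singularities of
zero and positive capacity. The exact normalization comes from a flux
inequality which is preserved under weak convergence. A lemma used on the way
shows that for $1<p<\infty$ the condenser capacity is countably subadditive
without any doubling or Poincar\'e assumption.}

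\medskip

\noindent{\small\emph{Key words and phrases}:
capacitary potential, condenser capacity, Green function,
local Poincar\'e inequality, metric space, $p$-harmonic function,
$p$-hyperbolic space, Perron solution, singular function.}

\section{Introduction}

A classical way of finding the Green function of a domain $\Om\subset\R^n$ is
to take the capacitary potential of a small ball in a large subdomain and
rescale it to have unit flux. One then lets the ball shrink and the subdomain
grow. This succeeds if $n\ge3$, and in the plane if the complement of $\Om$ is
nonpolar. The purpose of this paper is to show that the same procedure leads
directly to correctly normalized $p$-harmonic Green functions on metric
spaces, although no differential equation is available there.

We give a new proof of the following result, due to
Bj\"orn--Bj\"orn~\cite[Theorem~1.1]{BBglobal}. The terminology is theirs and
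is recalled below and in Sections~\ref{sect-ug}--\ref{sect-pharm}.

\begin{thm}\label{thm-main}
Let $1<p<\infty$, and let $X$ be a proper connected metric space whose measure
$\mu$ is locally doubling and supports a local $p$-Poincar\'e inequality.
For a domain $\Om\subset X$ and a point $x_0\in\Om$, the following statements
are equivalent\/\textup{:}
\begin{enumerate}
\item $\Om$ has a Green function with singularity at $x_0$.
\item $\Om$ has a singular function with singularity at $x_0$.
\item Some bounded superharmonic function in $\Om$ is nonconstant.
\item $X$ is $p$-hyperbolic or $\Cp(X\setm\Om)>0$.
\end{enumerate}
\end{thm}

Here a \emph{singular function} is a nonconstant superharmonic function
$u:\Om\to(0,\infty]$ such that
\begin{equation}\label{eq-Perron}
  u=P_{\Om\setm\clB}\,u \quad\text{in }\Om\setm\clB
  \qquad\text{for every ball } B=B(x_0,r)\Subset\Om.
\end{equation}
The right-hand side is a Perron solution, and $u$ is given the value $0$
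outside $\Om$ and at infinity. A singular function is a
\emph{Green function} if its superlevel sets
$\Om^b=\{x\in\Om:u(x)\ge b\}$ satisfy
\begin{equation}\label{eq-norm}
  \cp(\Om^b,\Om)=b^{1-p}\qquad\text{for } 0<b<u(x_0).
\end{equation}

Green functions for $p$-Laplace type equations on Riemannian manifolds go back
to Holopainen~\cite{Ho}. For weighted $\R^n$, see
Heinonen--Kilpel\"ainen--Martio~\cite[Chapters~7 and~9]{HeKiMa}.
Singular functions on metric spaces were first considered by
Holopainen--Shanmugalingam~\cite{HoSh}, and
Bj\"orn--Bj\"orn--Lehrb\"ack~\cite{BBLGreen} obtained Green functions
satisfying \eqref{eq-norm} in bounded domains. The construction by exhaustion
is common to these works. The difficulty in unbounded domains is to verify
\eqref{eq-norm} for the limit function. Indeed, $\cp(E_j,\Om_j)$ need not tend
to $\cp(E,\Om)$ when $E_j\nearrow E$ and $\Om_j\nearrow\Om$, see
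\cite[Example~7.6 and Remark~10.4]{BBglobal}.

In \cite{BBglobal}, a singular function is first built from the Green
functions of \cite{BBLGreen}, using pointwise estimates near the singularity
from Bj\"orn--Bj\"orn--Lehrb\"ack~\cite{BBLInt}. It is normalized afterwards
by means of a theory of capacitary potentials for unbounded sets. That theory
rests on the reflexivity of Newtonian spaces, boundary regularity, pasting
lemmas and removability, and the cases $\Cp(\{x_0\})=0$ and $\Cp(\{x_0\})>0$
are handled separately. It also gives more than Theorem~\ref{thm-main}, e.g.\
that \emph{every} singular function can be normalized, which we do not reprove.

The proof below needs none of these tools and has no case distinction. In
particular, the theorem for bounded domains is obtained rather than used.
Our starting point is that a rescaled capacitary potential $u$ satisfies
\begin{equation}\label{eq-flux-intro}
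  \int_X g_u^{p-1}g_\phi\,d\mu\ge1
\end{equation}
for every admissible function $\phi$. This inequality is linear in
$g_u^{p-1}$, and so it survives weak limits in $L^{p/(p-1)}$. H\"older's
inequality then gives ``$\ge$'' in \eqref{eq-norm}, and at the same time shows
that the limit function is nontrivial. The inequality ``$\le$'' follows from a
Fatou lemma for $\cp$, valid in arbitrary metric spaces. This lemma also
answers, for $p>1$, a question from \cite[Section~7]{BBglobal}, see
Corollary~\ref{cor-subadd}.

The individual devices have a history. First variation inequalities like
\eqref{eq-flux-intro} are used in the duality theory for moduli, see e.g.\
Lohvansuu--Rajala~\cite{LoRa}. Bounding a capacity from below by the norm of a
flux is Thomson's principle, and is the easy half of the
Kelvin--Nevanlinna--Royden criterion in Gol'dshtein--Troyanov~\cite{GoTr}.
The Fatou lemma combines a weak compactness argument, as in
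Kinnunen--Martio~\cite{KiMaChoq}, with De Giorgi's method of joining two
functions by a cutoff. An elementary proof of the Liouville theorem in
$p$-parabolic spaces, closely related to (c)$\Rightarrow$(d), was recently
given by Bj\"orn--Bj\"orn~\cite[Section~1, with further references]{BBLiou}.
What we add is the passage to the limit in Section~\ref{sect-Green}.

The paper is arranged as follows. Section~\ref{sect-ug} fixes the notation and
Section~\ref{sect-cap} contains the Fatou lemma. The standard facts that we
take from nonlinear potential theory are listed in Section~\ref{sect-pharm}.
In Section~\ref{sect-pot} we reformulate condition (d) and prove
\eqref{eq-flux-intro}. The Green function is constructed, and
Theorem~\ref{thm-main} proved, in Section~\ref{sect-Green}.

\section{Upper gradients and Newtonian spaces}\label{sect-ug}

\emph{Throughout, $1<p<\infty$ and $X=(X,d,\mu)$ is a metric space with a
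complete Borel measure for which all balls have positive finite measure.
Moreover, $\Om\subset X$ is open, $x_0\in\Om$ and $B_r=B(x_0,r)$.
Nothing more is required until Section~\ref{sect-pharm}.}

\medskip

The material in this section is taken from
Bj\"orn--Bj\"orn~\cite[Chapters~1 and~2]{BBbook}. Balls are open, and $\clB$
is the closure of $B$. We write $E\Subset\Om$ if $\overline E$ is a compact
subset of $\Om$, and $\Lip_c(\Om)$ for the Lipschitz functions with compact
support in $\Om$.

A measurable $g\ge0$ is a \emph{$p$-weak upper gradient} of $f$ if
$|f(x)-f(y)|\le\int_\gamma g\,ds$ for all rectifiable curves $\gamma$ outside
a family of zero $p$-modulus, where $x$ and $y$ are the endpoints of $\gamma$.
The \emph{Newtonian space} $\Np(X)$ consists of the everywhere defined
functions $f\in L^p(X)$ having such a $g\in L^p(X)$. Among these $g$ there is
an a.e.\ smallest one, $g_f$, and we put
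\[
  \En(f)=\int_X g_f^p\,d\mu
  \quad\text{and}\quad
  \|f\|_{\Np(X)}^p=\int_X|f|^p\,d\mu+\En(f).
\]
The space $\Nploc(\Om)$ is defined by localization, and $\Np_0(\Om)$ consists
of those $f\in\Np(X)$ which vanish outside $\Om$. The \emph{Sobolev capacity}
$\Cp(E)$ is the infimum of $\|f\|^p_{\Np(X)}$ over all $f\ge\chi_E$. It is
countably subadditive, and changing $f$ on a set of zero capacity affects
neither $g_f$ nor the norm.

We use freely that $g_{f_1+f_2}\le g_{f_1}+g_{f_2}$ a.e., and that
$g_{f_1}=g_{f_2}$ a.e.\ in $\{f_1=f_2\}$. Suppose that $f_1$ and $f_2$ are
bounded and have $p$-weak upper gradients $h_1,h_2\in L^p(X)$, and that
$\eta:X\to[0,1]$ is $1$-Lipschitz and vanishes outside a ball $B$. Then, by
\cite[Lemma~2.18]{BBbook},
\begin{equation}\label{eq-glue}
  g_{\eta f_1+(1-\eta)f_2}\le\eta h_1+(1-\eta)h_2+|f_1-f_2|\chi_B
  \quad\text{a.e.}
\end{equation}
\emph{Fuglede's lemma} \cite[Lemma~2.1]{BBbook} says that if $h_j\to h$ in
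$L^p(X)$, then along a subsequence $\int_\gamma|h_j-h|\,ds\to0$ for all
$\gamma$ outside a family of zero $p$-modulus.

\section{The condenser capacity}\label{sect-cap}

We follow \cite[Definitions~3.1 and~4.7]{BBglobal}.

\begin{deff}
Let $E\subset\Om$ be bounded. A function $v\in\Np(X)$ with
$\chi_E\le v\le\chi_\Om$ is called \emph{admissible} for $\cp(E,\Om)$, and
$\cp(E,\Om)$ is the infimum of $\En(v)$ over all such $v$. For unbounded
$E\subset\Om$,
\[
  \cp(E,\Om)=\lim_{R\to\infty}\cp(E\cap B_R,\Om).
\]
The space $X$ is \emph{$p$-hyperbolic} if $\cp(K,X)>0$ for some compact
set~$K$.
\end{deff}

The capacity increases with $E$ and decreases with $\Om$. A bounded space is
never $p$-hyperbolic, since the constant $1$ is then admissible.

\begin{lem}[Fatou lemma]\label{lem-Fatou}
Let $E\subset\Om$. If $v_j\in\Np(X)$, $0\le v_j\le\chi_\Om$ and $v_j(x)\to1$
for every $x\in E$, then
\[
  \cp(E,\Om)\le\liminf_{j\to\infty}\En(v_j).
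\]
\end{lem}

\begin{proof}
We may assume that $E$ is bounded and that $\En(v_j)\to A<\infty$. Choose a
ball $B$ and a $1$-Lipschitz function $\eta$ with $\chi_E\le\eta\le\chi_B$.
The pairs $(v_j,g_{v_j})$ are bounded in the reflexive space
$L^p(B)\times L^p(X)$. By Mazur's lemma, there are convex combinations
$(f_j,h_j)$ of $\{(v_i,g_{v_i})\}_{i\ge j}$ which converge in that space. The
limit $h$ of $h_j$ satisfies $\int_X h^p\,d\mu\le A$. Pass to a subsequence
such that $f_j$ converges a.e.\ in $B$ and the conclusion of Fuglede's lemma
holds for $h_j$.

Define $f=\limsup_{j\to\infty}f_j$ at every point of $X$. Then
$\chi_E\le f\le\chi_\Om$, and $f_j\to f$ in $L^p(B)$. Since $h_j$ is a
$p$-weak upper gradient of $f_j$ and
\[
  |f(x)-f(y)|\le\limsup_{j\to\infty}|f_j(x)-f_j(y)|,
\]
$h$ is a $p$-weak upper gradient of $f$. The functions
$w_j=\eta f+(1-\eta)f_j$ belong to $L^p(X)$, and by \eqref{eq-glue},
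\[
  g_{w_j}\le\eta h+(1-\eta)h_j+|f-f_j|\chi_B\quad\text{a.e.}
\]
Thus $w_j$ is admissible for $\cp(E,\Om)$. The right-hand side tends to $h$ in
$L^p(X)$, and hence $\cp(E,\Om)\le A$.
\end{proof}

The next consequence is not needed for Theorem~\ref{thm-main}. It was proved
in \cite[Theorem~1.6]{BBglobal} under the assumptions of
Theorem~\ref{thm-main}.

\begin{cor}\label{cor-subadd}
If $E_1\subset E_2\subset\dots\subset\Om$ and $E=\bigcup_{j}E_j$, then
$\cp(E_j,\Om)\to\cp(E,\Om)$. Moreover, $\cp(\,\cdot\,,\Om)$ is countably
subadditive.
\end{cor}

\begin{proof}
We may assume that $A:=\lim_{j}\cp(E_j,\Om)<\infty$. Given $R$, apply
Lemma~\ref{lem-Fatou} to functions $v_j$ which are admissible for
$\cp(E_j\cap B_R,\Om)$ and satisfy $\En(v_j)<A+1/j$. This gives
$\cp(E\cap B_R,\Om)\le A$, and so $\cp(E,\Om)=A$. Finite subadditivity follows
by taking maxima of admissible functions, and the first part then makes it
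countable.
\end{proof}

\section{\texorpdfstring{$p$}{p}-harmonic functions and Perron solutions}
\label{sect-pharm}

\emph{For the rest of the paper, $X$ is also proper and connected, $\mu$ is
locally doubling and supports a local $p$-Poincar\'e inequality, and $\Om$ is
a domain.}

\medskip

The two local assumptions mean that each point has a neighbourhood, and
constants $C$ and $\lambda$, such that all balls $B=B(x,r)$ in that
neighbourhood satisfy $\mu(2B)\le C\mu(B)$ and
\begin{equation}\label{eq-PI}
  \frac1{\mu(B)}\int_B|f-f_B|\,d\mu
  \le Cr\biggl(\frac1{\mu(\lambda B)}\int_{\lambda B}g^p\,d\mu\biggr)^{1/p}.
\end{equation}
Here $f$ is any integrable function on $\lambda B$, $g$ is any $p$-weak upper
gradient of $f$, and $f_B$ is the mean of $f$ over $B$. By
Bj\"orn--Bj\"orn~\cite[Theorem~1.3]{BBsemi}, \eqref{eq-PI} then holds on
every ball $B\subset X$, with constants depending on~$B$.

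Let $G$ be a nonempty open set. A \emph{superminimizer} in $G$ is a function
$v\in\Nploc(G)$ with
\begin{equation}\label{eq-supermin}
  \int_{\{\psi\ne0\}}g_v^p\,d\mu\le\int_{\{\psi\ne0\}}g_{v+\psi}^p\,d\mu
  \quad\text{whenever } 0\le\psi\in\Np_0(G).
\end{equation}
If $v$ is continuous and \eqref{eq-supermin} holds for all $\psi\in\Np_0(G)$,
then $v$ is \emph{$p$-harmonic}. The \emph{lsc-regularization} of $v$ is
$v^*(x)=\lim_{r\to0}\essinf_{B(x,r)}v$. A function $v:G\to(-\infty,\infty]$,
not identically $\infty$ in any component, is \emph{superharmonic} if $v=v^*$
and $\min\{v,k\}$ is a superminimizer for each $k\in\R$.
\emph{Subminimizers} and \emph{subharmonic} functions are the negatives of
superminimizers and superharmonic functions.

Let $\bdy^*G$ be $\bdy G$, together with the point $\infty$ of the one-point
compactification of $X$ if $G$ is unbounded. For $f:\bdy^*G\to\R$, the
\emph{upper class} consists of the superharmonic functions $v$ in $G$ which
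are bounded from below and satisfy $\liminf_{G\ni y\to x}v(y)\ge f(x)$ for all
$x\in\bdy^*G$. Its pointwise infimum is $\uP_Gf$. The \emph{lower class}
consists of the negatives of the functions in the upper class for $-f$, and
its supremum is $\lP_Gf$. When $\uP_Gf=\lP_Gf$, this function is the
\emph{Perron solution} $P_Gf$.

The following list contains all the potential theory that we need. For its
validity under local assumptions, see \cite[Section~10]{BBsemi} and
Bj\"orn--Bj\"orn--Shanmugalingam~\cite[Remark~3.7]{BBSends}.

\begin{enumerate}
\item[(P1)]
If $v$ is a superminimizer, then $v^*$ is superharmonic. If $v$ is also a
subminimizer, then $v^*$ is $p$-harmonic. See \cite[Chapters~7--9]{BBbook}, in
particular Theorem~8.22 therein.
\item[(P2)]
(Harnack's inequality) Each $x\in G$ is the centre of a ball $D\Subset G$ such
that $\sup_Dv\le C\inf_Dv$ for all $p$-harmonic $v\ge0$ in $G$, with $C$
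independent of $v$. (Minimum principle) A nonnegative superharmonic function
in a domain is positive or identically zero. See
\cite[Theorems~8.12 and~9.13]{BBbook}.
\item[(P3)]
A locally uniformly bounded sequence of $p$-harmonic functions has a
subsequence converging locally uniformly to a $p$-harmonic function. See
Shanmugalingam~\cite[Proposition~5.1]{Sh} (or
\cite[Theorems~9.36 and~9.37]{BBbook}).
\item[(P4)]
If $v_j\ge0$ are superharmonic in $G$ and $v=\liminf_{j}v_j$ is finite a.e.,
then $v^*$ is superharmonic in $G$. Superharmonicity is a local property. See
Bj\"orn--Bj\"orn--Parviainen~\cite[Theorem~6.2]{BBP} (or
\cite[Theorem~9.31]{BBbook}) and \cite[Proposition~9.21]{BBbook}.
\item[(P5)]
If $\Cp(X\setm G)>0$, then $\lP_Gf\le\uP_Gf$. This is the comparison principle
in Hansevi~\cite[Theorem~6.2]{Ha}.
\item[(P6)]
If $G$ is bounded, $\Cp(X\setm G)>0$ and $D\Subset G$ is a ball, then
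$\cp(D,G)$ is attained by an admissible function which is superharmonic in
$G$. It is called the \emph{capacitary potential}. See
\cite[Definition~11.15 and Lemma~11.19]{BBbook}.
\item[(P7)]
If $G$ is bounded and $K\subset G$ is compact, then $\cp(K,G)$ is the infimum
of $\En(f)$ over all Lipschitz functions $f$ with $f\ge1$ on $K$ and $f=0$
outside $G$. See \cite[Theorem~6.19\,(x)]{BBbook}.
\end{enumerate}

A routine truncation extends (P7) to
\begin{equation}\label{eq-Lip}
  \cp(K,\Om)=\inf\{\En(\phi):\phi\in\Lip_c(\Om),\ \chi_K\le\phi\le1\}
  \quad\text{for compact }K\subset\Om.
\end{equation}
Indeed, if $v$ is admissible, then $(1-\dist(\,\cdot\,,B_k))_+v\to v$ in
$\Np(X)$, so that $\cp(K,\Om\cap B_{k+1})\to\cp(K,\Om)$. Now take $f$ from
(P7) with $G=\Om\cap B_{k+1}$, and let
$\phi=\min\{(f-\eps)_+/(1-\eps),1\}$ with $\eps>0$ small.

\section{Hyperbolicity and capacitary potentials}\label{sect-pot}

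Condition (d) in Theorem~\ref{thm-main} enters only through the following
dichotomy. It is a special case of \cite[Corollary~6.11]{BBglobal}, and we
prove it directly from the Poincar\'e inequality.

\begin{lem}\label{lem-dich}
If\/ \textup{(d)} holds, then $\cp(D,\Om)>0$ for every ball $D\Subset\Om$.
Otherwise, $\cp(K,\Om)=0$ for every compact $K\subset\Om$.
\end{lem}

\begin{proof}
Suppose that $v_j$ are admissible for $\cp(D,\Om)$ and that $\En(v_j)\to0$.
Let $K\subset X$ be compact. Choose a ball $B\supset D$ and a $1$-Lipschitz
$\eta$ with $\chi_K\le\eta\le\chi_B$. By \eqref{eq-PI},
$v_j-(v_j)_B\to0$ in $L^1(B)$. Since $v_j=1$ in $D$ and $0\le v_j\le1$, it
follows that $v_j\to1$ in $L^p(B)$. Hence
$\psi_j:=\eta(1-v_j)\to0$ in $\Np(X)$, by \eqref{eq-glue}. Now $\psi_j=1$ on
$K\setm\Om$, while $v_j+\psi_j$ is admissible for $\cp(K,X)$. Therefore
$\Cp(K\setm\Om)=\cp(K,X)=0$. As $K$ was arbitrary and $X$ is
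$\sigma$-compact, (d) fails.

Conversely, let (d) fail and $K\subset\Om$ be compact. If $v$ is admissible
for $\cp(K,X)$, then $v\chi_\Om$ is admissible for $\cp(K,\Om)$ and has the
same energy, because $\Cp(X\setm\Om)=0$. Thus $\cp(K,\Om)\le\cp(K,X)=0$.
\end{proof}

\begin{lem}\label{lem-flux}
Let $G$ be a bounded open set and $D\Subset G$ a ball with $\cp(D,G)>0$.
Let $v$ be the capacitary potential and put
\[
  u=tv,\quad\text{where } t=\cp(D,G)^{1/(1-p)}.
\]
Then $u$ is $p$-harmonic in $G\setm\clD$ and a subminimizer in $X\setm\clD$.
Moreover,
\begin{alignat}{2}
  \int_X g_u^{p-1}g_\phi\,d\mu&\ge1
     &\quad&\text{for all $\phi$ admissible for }\cp(D,G),\label{eq-flux}\\
  \int_{\{u\le b\}}g_u^p\,d\mu&\le b&&\text{for all }b>0.\label{eq-energy}
\end{alignat}
\end{lem}

Note that (P6) applies, since $\Cp(X\setm G)=0$ would make $\chi_G$ admissible
with zero energy. Inequality \eqref{eq-energy} is one half of a known identity,
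cf.\ \cite[p.~118]{HeKiMa} and \cite[Lemma~3.4]{BBLGreen}.

\begin{proof}
If $0\le\psi\in\Np_0(X\setm\clD)$, then $(v-\psi)_+$ is admissible, and so
$\En(v)\le\En(v-\psi)$. Thus $u$ is a subminimizer in $X\setm\clD$. Being
bounded and superharmonic in $G$, it is $p$-harmonic in $G\setm\clD$ by (P1).

Next, $\En(u)=t^p\cp(D,G)=t$. If $\phi$ is admissible and $s\ge0$, then so is
the convex combination $(u+s\phi)/(t+s)$ of $v$ and $\phi$. Hence
\[
  \int_X(g_u+sg_\phi)^p\,d\mu\ge\En(u+s\phi)\ge(t+s)^pt^{1-p},
\]
with equality at $s=0$. Comparing the right derivatives at $s=0$ gives
\eqref{eq-flux}.

For $b\ge t$, \eqref{eq-energy} follows from $\En(u)=t$. For $b<t$, the choice
$\phi=(u-b)_+/(t-b)$ in \eqref{eq-flux} gives
$\int_{\{u>b\}}g_u^p\,d\mu\ge t-b$, and we subtract this from $\En(u)=t$.
\end{proof}

\section{Green functions}\label{sect-Green}

\begin{thm}\label{thm-exist}
If $\cp(D,\Om)>0$ for every ball $D\Subset\Om$, then $\Om$ has a Green
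function with singularity at $x_0$.
\end{thm}

\begin{proof}
\emph{Step} 1. \emph{Construction of $u$.}
Exhaust $\Om$ by open sets $\Om_1\subset\Om_2\subset\dots$ with
$\Om_j\Subset\Om$, and let $D_j=B_{r_j}\Subset\Om_1$ with $r_j\searrow0$. Since
$\cp(D_j,\Om_j)\ge\cp(D_j,\Om)>0$, Lemma~\ref{lem-flux} applies to
$D_j\Subset\Om_j$. Call the resulting function $u_j$. By \eqref{eq-energy},
\begin{equation}\label{eq-trunc}
  \En(\min\{u_j/b,1\})\le b^{1-p}\quad\text{for all }b>0.
\end{equation}

Each $x\in\Om\setm\{x_0\}$ has a neighbourhood in which $u_j$ is $p$-harmonic
for all large $j$. Let $D$ be a ball about $x$ provided by (P2) for this
neighbourhood. If $m_j:=\inf_Du_j>0$, then $\min\{u_j/m_j,1\}$ is admissible
for $\cp(D,\Om)$, and \eqref{eq-trunc} gives $\cp(D,\Om)\le m_j^{1-p}$.
Consequently,
\[
  \sup_Du_j\le Cm_j\le C\cp(D,\Om)^{1/(1-p)}<\infty
  \quad\text{for large }j.
\]
By (P3) and a diagonal argument, we may assume that $u_j$ converges locally
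uniformly in $\Om\setm\{x_0\}$ to a $p$-harmonic function. Let
$u=(\liminf_{j}u_j)^*$ in $\Om$, and $u=0$ outside $\Om$ and at $\infty$.
Then $u$ is superharmonic in $\Om$, by (P4). Moreover,
\begin{equation}\label{eq-lim}
  u=\lim_{j\to\infty}u_j\quad\text{in }\Om\setm\{x_0\}
  \qquad\text{and}\qquad
  u(x_0)\le\liminf_{j\to\infty}u_j(x_0),
\end{equation}
by the continuity of the limit and because $u_j\le u_j(x_0)$, respectively.

\medskip

\emph{Step} 2. \emph{Proof of \eqref{eq-Perron}.}
Let $B=B_r\Subset\Om$ and $G=\Om\setm\clB$. The hypothesis excludes compact
$\Om$, so $G$ and $\bdy B$ are nonempty. Also
$\bdy^*G\subset\bdy B\cup\bdy^*\Om$ and $\Cp(X\setm G)\ge\mu(B)>0$.
As $u$ is nonnegative, and continuous at each point of $\bdy B$, it belongs to
its own upper class in $G$. Hence $\uP_Gu\le u$.

Let $\eps>0$, and let $j$ be so large that $\clD_j\subset B\Subset\Om_j$ and
$u_j\le u+\eps$ on $\bdy B$. By Lemma~\ref{lem-flux} and (P1), the function
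$w_j=-(-u_j)^*$ is bounded and subharmonic in $X\setm\clD_j$. It equals $u_j$
in $\Om_j\setm\clD_j$, where $u_j$ is continuous, and it vanishes outside the
compact subset $\overline{\Om}_j$ of $\Om$. Thus $w_j-\eps$ belongs to the
lower class for $u$ in $G$. Together with (P5) this yields
\begin{equation}\label{eq-sandwich}
  u_j-\eps\le\lP_Gu\le\uP_Gu\le u\quad\text{in }\Om_j\setm\clB.
\end{equation}
We obtain \eqref{eq-Perron} by letting $j\to\infty$ and then $\eps\to0$.

Since $\uP_Gu\le M:=\max_{\bdy B}u<\infty$, \eqref{eq-sandwich} also shows
that $u_j\le M+1$ in $X\setm\clB$ for large $j$. So, by \eqref{eq-energy},
\begin{equation}\label{eq-outside}
  \int_{X\setm\clB}g_{u_j}^p\,d\mu\le M+1\quad\text{for large }j.
\end{equation}

\medskip

\emph{Step} 3. \emph{If $b>0$ and $B=B_r\Subset\Om$, then}
\begin{equation}\label{eq-lower}
  \cp(F,\Om)\ge b^{1-p},\quad\text{\emph{where} }F=\Om^b\cup\clB.
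\end{equation}
We may assume that $\cp(F,\Om)<\infty$. Let $q=p/(p-1)$ and
$\rho_j=g_{u_j}^{p-1}\chi_{X\setm\clB}$. By \eqref{eq-outside}, we can pass to
a subsequence such that $\rho_j\to\rho$ weakly in $L^q(X)$. The sets
$A_k=\bigcap_{j\ge k}\{u_j\le b\}$ increase with $k$, and they cover
$\Om\setm F$ by \eqref{eq-lim}. Weak lower semicontinuity of the norm and
\eqref{eq-energy} give $\int_{A_k}\rho^q\,d\mu\le b$ for each $k$, and hence
\begin{equation}\label{eq-rho}
  \int_{\Om\setm F}\rho^q\,d\mu\le b.
\end{equation}

As $u$ is continuous in $\Om\setm\{x_0\}$, the set $F$ is relatively closed in
$\Om$. Thus $K_i=F\cap\overline{\Om}_i$ is compact. Fix $i$ so large that
$\clB\subset K_i$, and let $\phi\in\Lip_c(\Om)$ satisfy
$\chi_{K_i}\le\phi\le1$. Then $g_\phi=0$ a.e.\ outside $\Om\setm K_i$, and
$\phi$ is admissible for $\cp(D_j,\Om_j)$ when $j$ is large. By
\eqref{eq-flux} and H\"older's inequality,
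\[
  1\le\lim_{j\to\infty}\int_X\rho_jg_\phi\,d\mu
   =\int_{\Om\setm K_i}\rho g_\phi\,d\mu
   \le\|\rho\|_{L^q(\Om\setm K_i)}\En(\phi)^{1/p}.
\]
Taking the infimum over $\phi$ and using \eqref{eq-Lip}, we arrive at
\[
  1\le\|\rho\|_{L^q(\Om\setm K_i)}\cp(K_i,\Om)^{1/p}
   \le\|\rho\|_{L^q(\Om\setm K_i)}\cp(F,\Om)^{1/p}.
\]
Now let $i\to\infty$. Since $\rho\in L^q(X)$ and $K_i\nearrow F$, dominated
convergence and \eqref{eq-rho} give $1\le b^{1/q}\cp(F,\Om)^{1/p}$, which is
\eqref{eq-lower}.

\medskip

\emph{Step} 4. \emph{Conclusion.}
If $u\equiv0$, then \eqref{eq-lower} reads $\cp(\clB,\Om)\ge b^{1-p}$ for all
$b>0$. This is impossible, as $\cp(\clB,\Om)<\infty$. Hence $u>0$ in $\Om$, by
the minimum principle in (P2).

Let $0<b<u(x_0)$. By lower semicontinuity, $\clB_r\subset\Om^b$ for small $r$,
and so \eqref{eq-lower} gives $\cp(\Om^b,\Om)\ge b^{1-p}$. On the other hand,
$\min\{u_j/b,1\}\to1$ everywhere in $\Om^b$, by \eqref{eq-lim}. Thus
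Lemma~\ref{lem-Fatou} and \eqref{eq-trunc} give $\cp(\Om^b,\Om)\le b^{1-p}$,
and \eqref{eq-norm} is proved.

Finally, \eqref{eq-norm} shows that the sets $\Om^b$, $0<b<u(x_0)$, are all
different. Therefore $\inf_\Om u=0$, and in particular $u$ is nonconstant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(a)$\Rightarrow$(b) This holds by definition.

(b)$\Rightarrow$(c) If $u$ is a singular function and
$\inf_\Om u<k<\sup_\Om u$, then $\min\{u,k\}$ is as required.

$\neg$(d)$\Rightarrow\neg$(c) Let $v$ be bounded and superharmonic in $\Om$,
and thus a superminimizer. After adding a constant and rescaling, $0\le v<1$.
Let $K\subset\Om$ be compact, and let $\phi\in\Lip_c(\Om)$ satisfy
$\chi_K\le\phi\le1$. Testing \eqref{eq-supermin} with
$\psi=(\phi-v)_+\in\Np_0(\Om)$ gives
\[
  \int_Kg_v^p\,d\mu\le\int_{\{\phi>v\}}g_v^p\,d\mu
  \le\int_{\{\phi>v\}}g_\phi^p\,d\mu\le\En(\phi).
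\]
By \eqref{eq-Lip} and Lemma~\ref{lem-dich}, the right-hand side can be made
arbitrarily small. Hence $g_v=0$ a.e.\ in $\Om$. It follows from \eqref{eq-PI}
and $v=v^*$ that $v$ is locally constant, and thus constant in the
domain~$\Om$.

(d)$\Rightarrow$(a) Combine Lemma~\ref{lem-dich} with Theorem~\ref{thm-exist}.
\end{proof}

\begin{remark}
A second definition of singular functions is given in
\cite[Definition~9.1]{BBglobal}. It additionally asks that $u$ be $p$-harmonic
in $\Om\setm\{x_0\}$, that $\inf_\Om u=0$ and that $u(x_0)=\sup_\Om u$. The
first two properties were obtained in Steps~1 and~4. For the third, recall
that a nonnegative superharmonic function which is $p$-harmonic outside $x_0$
satisfies $u(x_0)=\lim_{x\to x_0}u(x)$, see \cite[Proposition~4.4]{BBLGreen}.
It then suffices to let $r\to0$ in the inequality $u\le\max_{\bdy B_r}u$,
which holds in $\Om\setm\clB_r$ by Step~2. So the proof covers both
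definitions.
\end{remark}

\end{document}
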